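\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation and Remark}
\newtheorem{example}[theorem]{Example}

\title[Betti tables of irregular scrolls]{On the Betti tables of irregular scrolls and their divisors}
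\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all graded Betti numbers of the scroll $\P(E)$, where $E$ is a general vector bundle of any rank and large slope on an arbitrary smooth curve of positive genus. They are coefficients of explicit polynomials. The same formula gives the Betti tables of divisors on these scrolls, and it holds for every semistable bundle of large slope outside a bounded number of columns. In genus one we obtain the complete tables of all semistable scrolls, of all surface scrolls, and of all isomorphic projections of elliptic normal curves from a point.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $\Bbbk$ of characteristic zero. Let $E$ be a very ample nonspecial vector bundle on $C$ of rank $n$, degree $e$ and slope $\mu=e/n$. Its tautological class $H$ embeds $X=\P(E)$ as a scroll
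\[
X\subset \P^{N-1},\qquad N=e-n(g-1),
\]
with projection $\pi:X\to C$. Put $V=H^0(E)$ and $S={\rm Sym}\,V$. For a subscheme $Y\subset\P^{N-1}$, we write $\beta(Y)$ for the table of the numbers $\beta_{i,j}(Y)=\dim\Tor^S_i(I(Y),\Bbbk)_{i+j}$.

When $g=0$, the Eagon--Northcott complex resolves $X$, and the interesting tables are those of the divisors on $X$. W. Lee and E. Park \cite{LP} compute them for curves on $S(1,r-2)$ and on $S(2,r-3)$, $r\ge 6$, by adding simpler tables to $\beta(X)$.

When $g\geq1$ and $n\geq2$, already $\beta(X)$ is a problem. The scroll is not arithmetically Cohen--Macaulay, and its Hilbert function determines only the differences between two rows of the table. Butler \cite{B}, Gallego--Purnaprajna \cite{GP} and Park \cite{P1,P2} studied how long the resolution stays linear. To our knowledge, whole tables were known only in small examples such as the elliptic quintic scroll \cite{ADHPR}.

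Even for $n=1$, exact values are recent. By Green's theorem \cite{G}, only the last $g$ columns are in question. Ein and Lazarsfeld \cite{EL} showed that their entries are eventually polynomial in the degree, and J. Lee, L. Li and J. Park \cite{LLP} computed these polynomials for general curves. For $n\geq2$, the number of columns in question grows linearly with the degree.

From now on $g\geq1$. To treat $X$ and its divisors together, fix a line bundle $B$ on $C$ of degree $b\geq0$ and put
\[
R_B=\bigoplus_{j\geq0}H^0(C,S^jE\otimes B^{-1}),\qquad
\kappa_{p,j}(B)=\dim\Tor_p^S(R_B,\Bbbk)_{p+j}.
\]
We omit $B$ from the notation when it is trivial. If $X$ is projectively normal, then $\beta_{i,j}(X)=\kappa_{i+1,j-1}$.

\begin{enumerate}
\item[] {\bf Problem.} Compute all the numbers $\kappa_{p,j}(B)$.
\end{enumerate}

Put $A=\omega_C\otimes B$ and $h=h^0(A)$. In all our theorems $X$ is projectively normal, $\kappa_{0,0}(B)=h^0(B^{-1})$, all other entries outside the rows $j=1,2$ vanish, and
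\begin{equation}\label{eq:difference}
\kappa_{d-1,1}(B)-\kappa_{d-2,2}(B)
=e\binom{N-n-1}{d-1}+(g-1+b)\binom{N-n}{d}-h\binom Nd
\end{equation}
for $d\geq1$ (Lemmas \ref{lem:koszul} and \ref{lem:vanishing}). So it is enough to find the row $j=2$.

Let $C_\alpha$ be the $\alpha$-th symmetric product of $C$, with its usual divisor classes $x$ and $\theta$. Let $A^{[\alpha]}$ be the tautological bundle with fibres $H^0(A|_\xi)$. Define
\[
\cN_\alpha=\ker\big(H^0(A)\otimes\O_{C_\alpha}\to A^{[\alpha]}\big),\qquad
P_\alpha(d,s)=\int_{C_\alpha}\ch(\cN_\alpha)\exp(dx+s\theta)\td(C_\alpha).
\]
Thus $P_0=h$ and $\cN_\alpha=0$ for $\alpha\geq h$. The polynomials $P_\alpha$ depend only on $C$ and $B$, and have degree at most $g$ in $s$. Finally, put
\[
\varphi=1+z+\cdots+z^{n-1},\qquad \psi=1+2z+\cdots+nz^{n-1}.
\]

Our generality condition says that the sections of the scroll move in families of the expected dimension:
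\begin{enumerate}
\item[(Q)] for every $t$, the line bundle quotients of $E$ of degree $t$ form a family of dimension at most $nt-e-(n-1)(g-1)$.
\end{enumerate}
A negative dimension means that the family is empty. Every very stable bundle satisfies (Q) by Lemma \ref{lem:Q}. For $g\geq2$, very stable bundles form a dense open subset of each moduli space of stable bundles \cite{L}.

\begin{theorem}\label{thm:main}
There is a constant $\mu_0$, depending only on $C$ and $B$, such that the following holds for every $E$ with $\mu\geq\mu_0$.
\begin{enumerate}
\item If $E$ satisfies {\rm (Q)}, then $\kappa_{d-2,2}(B)=0$ for $d<2g$, and for all $d\geq2g$
\begin{equation}\label{eq:main}
\kappa_{d-2,2}(B)=[z^{N-d}]\ \varphi^{\,d+1-2g}\,\psi^{\,g}\sum_{\alpha=0}^{h-1}z^{n\alpha}\,P_\alpha\!\left(d,\frac{n\varphi}{\psi}\right).
\end{equation}
\item If $E$ is any semistable bundle of rank $n\geq2$, the same conclusions hold for all $d$ outside the interval
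\[
\mu-3g-b+2<d<\mu+(n-1)g+1 .
\]
\end{enumerate}
\end{theorem}

Here $[z^m]$ extracts the coefficient of $z^m$, and the expression after it is a polynomial. So all bundles satisfying (Q) with given rank and degree have the same table. For trivial $B$, Proposition \ref{prop:P} gives the $P_\alpha$ in closed form when $C$ is general or hyperelliptic. For $n=1$, only the term $\alpha=N-d$ survives, and it is the Euler characteristic computed in \cite{LLP}.

\begin{corollary}\label{cor:divisor}
Let $n\geq2$, and let $E$ satisfy {\rm (Q)} and $\mu\geq\mu_0(C,\O_C),\ \mu_0(C,B)$. For every $m\geq2$ and every $Y\in|mH+\pi^*B|$,
\[
\beta_{i,j}(Y)=\beta_{i,j}(X)+\kappa_{i,j-m}(B).
\]
Hence \eqref{eq:difference} and \eqref{eq:main} give the whole table $\beta(Y)$.
\end{corollary}

In genus one we need neither generality nor large slope. Suppose that $E$ is semistable and $\mu$ is an integer. Then $E=\bigoplus_i \mathbb F_{r_i}\otimes L_i$, where $\mathbb F_r$ is the Atiyah bundle of rank $r$ and the $L_i$ are line bundles \cite{A}. Call a nonempty set $I$ of indices \emph{linked} if the $L_i$ with $i\in I$ are all isomorphic. Put $r(I)=\min_{i\in I}r_i$ and
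\[
\varepsilon_d=\binom{d-1}{\mu-1}\sum_{I\text{ linked},\ |I|\geq2}r(I)\binom{d-1}{|I|-1}\binom{|I|-2}{d-\mu}.
\]
If $\mu$ is not an integer, put $\varepsilon_d=0$.

\begin{theorem}\label{thm:elliptic}
Let $g=1$ and $2\le d\le N$.
\begin{enumerate}
\item If $E$ is semistable and $\mu>2$, then
\[
\kappa_{d-2,2}=\varepsilon_d+\sum_{0\leq k<\mu}(-1)^k\frac{N}{N-nk}\binom dk\binom{N-nk}{d}.
\]
The sum is the number of $d$-element subsets of $\Z/N$ which meet every set of $n$ consecutive residues.
\item Let $E$ be any bundle of rank two, and suppose that the least degree $a$ of a line bundle quotient is at least $3$. With $u=N-d$,
\[
\kappa_{d-2,2}=\begin{cases}\frac{N}{N-u}\binom{N-u}{u}&\text{if }u\leq a,\\[3pt]
\binom{N-a}{u}&\text{if }u>a.\end{cases}
\]
The only exception is $E\cong L\oplus L$ and $u=a$, where the value is $a+1$.
\end{enumerate}
\end{theorem}

The \emph{rank} of a point with respect to a projective curve is the least degree of a divisor whose span contains it. Han and Park \cite{HP} proved that the projection of an elliptic normal curve from a general point of rank $a$ has Green--Lazarsfeld index $a-3$. They did so by realizing such projections as hyperplane sections of scrolls. The same device now gives the whole table for every centre.

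\begin{corollary}\label{cor:projection}
Let $C\subset\P^{N-1}$ be an elliptic normal curve of degree $N\geq5$, and let $q$ be a point of rank $a\geq3$. The projected curve $C_q\subset\P^{N-2}$ has the Betti table given by Theorem \ref{thm:elliptic}.(2) and \eqref{eq:difference} with $n=2$. The exceptional case occurs exactly when $N=2a$ and $q$ lies in the spans of infinitely many divisors of degree $a$.
\end{corollary}

As in the work of Voisin \cite{V} and Ein--Lazarsfeld \cite{EL}, we transfer the problem to a symmetric product. We then restrict the alternating part of $E^{\boxtimes d}$ to the fibres of the Abel--Jacobi map. The main observation is that (Q) forces these restrictions to have no intermediate cohomology, by Fourier--Mukai inversion. Their sections therefore form free modules. This splits the problem into one part that depends only on $n$, $e$ and $g$, and another that depends only on $C$ and $B$.

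The constant $\mu_0$ comes from Serre vanishing and is not effective in general; for hyperelliptic $C$ and trivial $B$ one can take $\mu_0=5g-1$. We do not treat divisors for which $b$ is large compared with $\mu$, nor the cases on rational scrolls left open in \cite{LP}.
\smallskip

\noindent{\bf Organization of the paper.} Section 2 contains the reduction to $C_d$ and two vanishing lemmas. Section 3 proves the decomposition on the Jacobian, and Section 4 deduces Theorem \ref{thm:main} from it. Section 5 deals with general, hyperelliptic and elliptic curves.

\section{Preliminaries}

\begin{notation}\label{not}
(1) For $k\geq0$, put $\chi_k=N-nk$, and let $h_k$ be the maximum of $h^0(E\otimes\eta)$ over $\eta\in\Pic^{-k}(C)$. Call $k$ \emph{good} if $H^1(E\otimes\eta)=0$ for all these $\eta$. If $k$ is good, so are all smaller integers. After Lemma \ref{lem:Q} we always assume that $\max\{2,b\}$ is good. Then $E$ is very ample and $H^1(E\otimes B^{-1})=0$.
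\smallskip

\noindent(2) For a line bundle $\eta$ on $C$, let $\eta^{(d)}$ be the descent of $\eta^{\boxtimes d}$ to $C_d$. We use the same notation in families. Fix $o\in C$, put $\O_{C_d}(1)=\O_C(o)^{(d)}$, and let $\cD\subset C\times C_d$ be the universal divisor. Let $F$ be the alternating part of the direct image of $E^{\boxtimes d}$ under $C^d\to C_d$. It is a vector bundle, and the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
H^i(C_d,F\otimes\eta^{(d)})=\Lambda^{d-i}H^0(E\otimes\eta)\otimes S^iH^1(E\otimes\eta).
\end{equation}

\noindent(3) Whenever $J=\Pic^d(C)$ appears, we assume $d\geq2g$. Then $\sigma:C_d\to J$ is a projective bundle with fibres $|D|\cong\P^{d-g}$. Let $\cL$ be the Poincar\'e bundle on $C\times J$ that is trivial on $\{o\}\times J$. We have $\O(\cD)=\cL\otimes\O_{C_d}(1)$. The bundle $\cU=\sigma_*\O(1)=({\rm pr}_{J*}\cL)^*$ has $\ch\cU=d-g+1+\theta$, where $\theta$ is the theta class (see \cite{ACGH}).
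\smallskip

\noindent(4) If a bundle $G$ has $\ch G=\rho+c\theta$, then Newton's identities give
\begin{equation}\label{eq:lambda}
\sum_l t^l\ch\Lambda^lG=(1+t)^\rho\exp\left(\frac{c\,\theta\,t}{1+t}\right).
\end{equation}
\end{notation}

Recall that $E$ is \emph{very stable} if it has no nonzero nilpotent map $E\to E\otimes\omega_C$.

\begin{lemma}\label{lem:Q}
{\rm(1)} A very stable bundle satisfies {\rm(Q)}.

\noindent{\rm(2)} If $E$ satisfies {\rm(Q)}, then the pairs $(\eta,[f])$ with $\eta\in\Pic^{-k}(C)$ and $0\neq f\in H^1(E\otimes\eta)^*$ form a family of dimension at most $g-1-\chi_k$. In particular, $k$ is good if $\chi_k\geq g$.

\noindent{\rm(3)} If $E$ satisfies {\rm(Q)} or is semistable, then every $k\leq\mu-2g+1$ is good.
\end{lemma}

\begin{proof}
(1) Let $E'$ be the kernel of a line bundle quotient $E\to\lambda$ of degree $t$. A nonzero element of $H^1(E'^*\otimes\lambda)^*=\Hom(\lambda,E'\otimes\omega_C)$ would give a nonzero nilpotent map $E\to E\otimes\omega_C$. So the tangent space $H^0(E'^*\otimes\lambda)$ of the Quot scheme has dimension $\chi(E'^*\otimes\lambda)=nt-e-(n-1)(g-1)$.

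(2) By duality, $f$ is a nonzero map $E\to\omega_C\otimes\eta^{-1}$. It is determined by a line bundle quotient of degree $2g-2+k-j$ and an effective divisor of degree $j$, for some $j\geq0$. By (Q), these data depend on at most $g-1-\chi_k-nj+j$ parameters.

(3) For such $k$ we have $\chi_k\geq ng$ and $\mu-k>2g-2$.
\end{proof}

Let $M$ be the kernel of $V\otimes\O_C\to E$. On $C_d$, put $\cQ=R^1{\rm pr}_{2*}(B^{-1}(-\cD))$. This is a vector bundle of rank $d+b+g-1$, and it surjects onto $H^1(B^{-1})\otimes\O=H^0(A)^*\otimes\O$.

\begin{lemma}\label{lem:koszul}
We have $\kappa_{p,j}(B)=0$ if $j\geq3$, and if $j=0<p$. Formula \eqref{eq:difference} holds. Moreover, $\kappa_{d-2,2}(B)$ is the dimension of the cokernel of each of the maps
\begin{align}
H^1(C,\Lambda^dM\otimes B^{-1})&\longrightarrow\Lambda^dV\otimes H^1(B^{-1}),\label{eq:onC}\\
H^0(C_d,F\otimes\cQ)&\longrightarrow H^0(C_d,F)\otimes H^0(A)^*.\label{eq:onCd}
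\end{align}
\end{lemma}

\begin{proof}
Twist the exact sequence
\[
0\to\Lambda^dM\to\Lambda^dV\otimes\O_C\to\Lambda^{d-1}V\otimes E\to\cdots\to S^dE\to0
\]
by $B^{-1}$. Let $Z^j$ be the kernel of the map leaving the term with $S^jE$. The global sections of the terms with $j\geq0$ form the degree $d$ strand of the Koszul complex of $R_B$. The terms with $j\geq1$ are quotients of sums of copies of $E\otimes B^{-1}$, so they have no $H^1$. Hence $\kappa_{d-j,j}(B)=h^1(Z^{j-1})$ for $j\geq2$.

For $j\geq3$ this vanishes, since $Z^{j-1}$ is a quotient of the term with $S^{j-2}E$. For $j=2$ it is the dimension of the cokernel of \eqref{eq:onC}. The row $j=0$ is zero unless $B$ is trivial, and then $\Lambda^dV\to\Lambda^{d-1}V\otimes V$ is injective. It follows that
\[
\kappa_{d-1,1}(B)-\kappa_{d-2,2}(B)=\chi(Z^1)-h^0(B^{-1})\tbinom Nd ,
\]
which is \eqref{eq:difference} by Riemann--Roch.

Finally, consider the map $H^1((B^{-1}\boxtimes F)(-\cD))\to H^1(B^{-1}\boxtimes F)$ on $C\times C_d$. As $0$ and $1$ are good, pushing forward to $C$ and using K\"unneth identifies it with \eqref{eq:onC}. Pushing forward to $C_d$ identifies it with \eqref{eq:onCd}.
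\end{proof}

\begin{lemma}\label{lem:vanishing}
If $d+b+g-1$ is good, then $\kappa_{d-2,2}(B)=0$. In particular, $X$ is projectively normal if $g+1$ is good.
\end{lemma}

\begin{proof}
Let $k$ be good. The group $H^i(F\otimes\cQ^{\otimes k})$ is $H^{i+k}$ of the bundle $F\otimes\bigotimes_{l=1}^k{\rm pr}_l^*(B^{-1}(-\cD))$ on $C^k\times C_d$. By \eqref{eq:kunneth}, this bundle has no higher direct images on $C^k$. So the group vanishes for $i>0$.

We may assume $h>0$. The Buchsbaum--Rim complex \cite[A2.6]{E} is a finite left resolution of the kernel of $\cQ\to H^0(A)^*\otimes\O$ by sums of bundles $\Lambda^k\cQ$ with $k\leq d+b+g-1$. So the tensor product of this kernel with $F$ has no $H^1$, and \eqref{eq:onCd} is surjective.
\end{proof}

A vector bundle $G$ on $J$ is called ${\rm IT}_0$ if $H^i(G\otimes P)=0$ for all $i>0$ and all $P\in\Pic^0(J)$. Call a coherent sheaf $\cG$ on $C_\alpha$ \emph{admissible} if $H^i(\cG\otimes D^{(\alpha)})=0$ for all $i>0$ and all $D\in J$. In that case
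\[
W(\cG)=\big({\rm pr}_{J*}(\cG\otimes\cL^{(\alpha)})\big)^*
\]
is a vector bundle on $J$. The contravariant functor $W$ is exact on short exact sequences of admissible sheaves. The next lemma is an instance of the preservation of vanishing of Pareschi and Popa \cite{PP}.

\begin{lemma}\label{lem:W}
Let $\cG$ be admissible.

\noindent{\rm(1)} If $G$ is ${\rm IT}_0$, then so is $G\otimes W(\cG)$. In particular, so is $G\otimes\Lambda^l\cU$ for every $l$.

\noindent{\rm(2)} As polynomials in $y$,
\[
\int_J\exp(y\theta)\ch W(\cG)=y^g\int_{C_\alpha}\ch(\cG)\exp(dx+\theta/y)\td(C_\alpha).
\]
\end{lemma}

\begin{proof}
(1) The restriction of $\cL^{(\alpha)}$ to each $\{\xi\}\times J$ lies in $\Pic^0(J)$. So $G^*\otimes\cL^{(\alpha)}$ has a single direct image on $C_\alpha$, namely a vector bundle $G^\sharp$ in degree $g$. By Serre duality,
\[
H^i(J,G\otimes W(\cG))^*=H^{g-i}(C_\alpha\times J,\cG\otimes G^*\otimes\cL^{(\alpha)})=H^{-i}(C_\alpha,\cG\otimes G^\sharp).
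\]
This vanishes for $i>0$, and the same applies to $G\otimes P$. The last assertion follows because $\cU=W(\O_C)$ and $\Lambda^l\cU$ is a summand of $\cU^{\otimes l}$.

(2) The displayed equality holds for every integer $i$. Hence $\chi(G\otimes W(\cG))=\chi(\cG\otimes G^\sharp)$. Let $G$ be a line bundle of class $y\theta$ with $y>0$, and fix $D_0\in J$. The bundle $\cL^{(\alpha)}$ is the product of $D_0^{(\alpha)}$ and the pull-back of a Poincar\'e bundle of $J$ under an Abel--Jacobi map of $C_\alpha$. Mukai's formula \cite{M} for the transform of a line bundle therefore gives $\ch G^\sharp=y^g\exp(dx+\theta/y)$.
\end{proof}

\section{A decomposition theorem on the Jacobian}
\noindent Throughout this section $d\geq2g$. For $k\geq0$, put $\Gamma_k=\sigma_*F(-k)$. There are multiplication maps $\cU\otimes\Gamma_{k+1}\to\Gamma_k$, and we denote their cokernels by $G_k$. Consider the following condition on $E$ and $d$.
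\begin{enumerate}
\item[$(*)$] If $k$ is not good, then $\chi_k<d$, and $H^i(|D|,F(-k))=0$ for all $D\in J$ and all $i<\min\{d-g,k-1\}$.
\end{enumerate}

\begin{theorem}\label{thm:decomposition}
Suppose that $(*)$ holds.

\noindent{\rm(1)} Each $G_\alpha$ is an ${\rm IT}_0$ vector bundle, and
\[
\ch G_\alpha=[z^{N-d-n\alpha}]\ n^g\varphi^{\,d-g+1}\exp\left(\frac{\psi\,\theta}{n\varphi}\right).
\]

\noindent{\rm(2)} Over an affine open subset of $J$, any splittings of the maps $\Gamma_\alpha\to G_\alpha$ induce isomorphisms
\[
\bigoplus_{\alpha\geq k}G_\alpha\otimes S^{\alpha-k}\cU\longrightarrow\Gamma_k\qquad\text{for all }k\geq0.
\]
\end{theorem}

The next proposition is the main step. It also shows that (Q) implies $(*)$ for every $d\geq2g$.

\begin{proposition}\label{prop:fibre}
Let $k\geq0$ and $D\in J$.

\noindent{\rm(1)} If $k$ is good, then $H^i(|D|,F(-k))=0$ for $i>0$, and $\Gamma_k$ is an ${\rm IT}_0$ vector bundle. With $c=n(1-z)$,
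\begin{equation}\label{eq:chGamma}
\ch\Gamma_k=[z^{\chi_k-d}]\ (1-z)^{-d-1}c^g\exp(\theta/c).
\end{equation}

\noindent{\rm(2)} In all cases $H^i(|D|,F(-k))=0$ for $i<d-g-h_k$.

\noindent{\rm(3)} If $E$ satisfies {\rm(Q)} and $k$ is not good, then $\chi_k<g$ and $H^i(|D|,F(-k))=0$ for all $i<d-g$.
\end{proposition}

\begin{proof}
Put $T=\Pic^0(C)$, and let $\mathcal M$ be the Poincar\'e bundle on $C\times T$ that is trivial on $\{o\}\times T$. Then $\mathcal M^{(d)}$ is the pull-back of a Poincar\'e bundle $\mathcal P$ on $J\times T$. Represent $R{\rm pr}_{T*}(E(-ko)\otimes\mathcal M)$ by a complex of vector bundles $\cV^\bullet=[\cV^0\to\cV^1]$. Let $\Lambda^d\cV^\bullet$ be the alternating part of its $d$-th tensor power. It has the term $\Lambda^{d-i}\cV^0\otimes S^i\cV^1$ in degree $i$.

By the relative K\"unneth formula, $\Lambda^d\cV^\bullet$ is the Fourier--Mukai transform of $R\sigma_*F(-k)$. Mukai's inversion theorem \cite[Theorem 2.2]{M} says that the inverse transform has kernel $\mathcal P^{-1}[g]$. Taking the derived fibre at $D$, we get
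\begin{equation}\label{eq:inversion}
H^i(|D|,F(-k))\cong\mathbb H^{\,i+g}\big(T,\Lambda^d\cV^\bullet\otimes\mathcal P_D^{-1}\big).
\end{equation}

(1) Here we may take $\cV^1=0$. Then \eqref{eq:inversion} vanishes for $i>0$, because $\dim T=g$. So $\Gamma_k$ is locally free, and it is ${\rm IT}_0$ by \eqref{eq:kunneth}.

If $\chi_k<d$, both sides of \eqref{eq:chGamma} are zero. Otherwise we use $\ch\cV^0=\chi_k-n\theta$, which follows from Grothendieck--Riemann--Roch. By \eqref{eq:lambda},
\[
\ch\Lambda^d\cV^0=\sum_{i=0}^g\binom{\chi_k-i}{d-i}\frac{(-n\theta)^i}{i!}=[z^{\chi_k-d}]\,(1-z)^{-d-1}\exp(-c\theta).
\]
The transform sends $\exp(y\theta)$ to $y^g\exp(-\theta/y)$, and \eqref{eq:chGamma} follows.

(2) Locally on $T$ we may take $\cV^0$ of rank at most $h_k$. So $\Lambda^d\cV^\bullet$ has no cohomology sheaves in degrees below $d-h_k$. Now apply \eqref{eq:inversion}.

(3) Lemma \ref{lem:Q}.(2) gives $\chi_k<g<d$. Let $v_i$ be the rank of $\cV^i$, so that $v_0-v_1=\chi_k$. Let $\rho:\P(\cV^1)\to T$ be the bundle of rank one quotients. Let $Q\subset\P(\cV^1)$ be the zero scheme of $\rho^*\cV^0\to\O(1)$. Its points are the pairs in Lemma \ref{lem:Q}.(2), so
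\[
{\rm codim}\,Q\geq(g+v_1-1)-(g-1-\chi_k)=v_0.
\]
Hence the Koszul complex with terms $\rho^*\Lambda^l\cV^0\otimes\O(d-l)$, $0\leq l\leq v_0$, resolves $\O_Q(d)$.

Since $d-l\geq d-\chi_k-v_1>-v_1$, these terms have no higher direct images under $\rho$. Their direct images form the complex $\Lambda^d\cV^\bullet$, up to shift. Therefore
\[
\Lambda^d\cV^\bullet\cong R\rho_*\O_Q(d)[-d].
\]
By \eqref{eq:inversion}, $H^i(|D|,F(-k))\cong H^{i+g-d}(Q,\O_Q(d)\otimes\rho^*\mathcal P_D^{-1})$. This is zero for $i<d-g$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:decomposition}}]
If $k$ is not good, then $k\geq2$. So $(*)$ gives $H^0(|D|,F(-k))=0$ for all $D$, and also $\chi_k<d$. Consequently, for every $k\geq0$ the sheaf $\Gamma_k$ is an ${\rm IT}_0$ vector bundle (possibly zero), commutes with base change, and satisfies \eqref{eq:chGamma}.

We claim that the Koszul complex
\begin{equation}\label{eq:resolution}
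\cdots\to\Lambda^2\cU\otimes\Gamma_{\alpha+2}\to\cU\otimes\Gamma_{\alpha+1}\to\Gamma_\alpha
\end{equation}
is exact on every fibre, except at its last term. The exact Koszul complex on $|D|$ gives a spectral sequence
\[
E_1^{-l,i}=\Lambda^l\cU_D\otimes H^i(|D|,F(-\alpha-l))\Longrightarrow0,\qquad0\leq l\leq d-g+1.
\]
Its row $i=0$ is the fibre of \eqref{eq:resolution}. For $l\geq1$, a higher differential into position $(-l,0)$ starts at $(-l-i-1,i)$ with $1\leq i<d-g$. The twist there is $-k$ with $k=\alpha+l+i+1\geq i+2$. So the source vanishes, by Proposition \ref{prop:fibre}.(1) if $k$ is good and by $(*)$ otherwise. This proves the claim.

(1) By the claim, $G_\alpha$ is locally free and \eqref{eq:resolution} resolves it. The terms of \eqref{eq:resolution} are ${\rm IT}_0$ by Lemma \ref{lem:W}, hence so is $G_\alpha$. Combining \eqref{eq:chGamma} with \eqref{eq:lambda} for $\cU$ at $t=-z^n$, we get
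\[
\ch G_\alpha=[z^{N-d-n\alpha}]\ (1-z)^{-d-1}(1-z^n)^{d-g+1}c^g\exp\left(\Big(\frac1c-\frac{z^n}{1-z^n}\Big)\theta\right).
\]
This is the stated formula, because $1-z^n=(1-z)\varphi$ and $\varphi-nz^n=(1-z)\psi$.

(2) The maps are surjective by descending induction on $k$. By \eqref{eq:resolution} and the identity $\sum_l(-1)^l[\Lambda^l\cU][S^{m-l}\cU]=0$ for $m>0$, source and target have the same rank.
\end{proof}

\section{The graded Betti numbers of the module $R_B$}
\noindent Only finitely many of the sheaves $\cN_\alpha$ are nonzero, and $\O_{C_\alpha}(1)$ is ample. By relative Serre vanishing over $\Pic^0(C)$, there is an integer $d_0=d_0(C,B)\geq2g$ such that all $\cN_\alpha$ are admissible for all $d\geq d_0$.

\begin{proposition}\label{prop:formula}
If $d\geq d_0$ and $(*)$ holds, then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
By relative duality, $\cQ=\sigma^*W(A)\otimes\O(-1)$. So \eqref{eq:onCd} is the map on global sections induced by the composition
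\[
\gamma:\ \Gamma_1\otimes W(A)\longrightarrow\Gamma_1\otimes\cU\otimes H^0(A)^*\longrightarrow\Gamma_0\otimes H^0(A)^*.
\]
Here $W(A)\to\cU\otimes H^0(A)^*$ is dual on each fibre to the multiplication $H^0(D)\otimes H^0(A)\to H^0(A\otimes D)$. In the same way we define
\[
\gamma_\alpha:\ S^{\alpha-1}\cU\otimes W(A)\longrightarrow S^\alpha\cU\otimes H^0(A)^*\qquad(\alpha\geq0),
\]
where $S^{-1}\cU=0$.

Filter $\Gamma_0$ and $\Gamma_1$ by the subsheaves generated under multiplication by $\bigoplus_{k\geq\alpha}\Gamma_k$. The map $\gamma$ respects these filtrations. By Theorem \ref{thm:decomposition}.(2), its graded pieces are the maps ${\rm id}_{G_\alpha}\otimes\gamma_\alpha$, and locally on $J$ it is their direct sum. Hence the kernel, image and cokernel of $\gamma$ have finite filtrations with quotients
\begin{equation}\label{eq:pieces}
G_\alpha\otimes\ker\gamma_\alpha,\qquad G_\alpha\otimes{\rm im}\,\gamma_\alpha,\qquad G_\alpha\otimes\coker\gamma_\alpha,
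\end{equation}
respectively.

We now identify these pieces. The bundle $A^{[\alpha]}\otimes D^{(\alpha)}$ is the direct image of $(A\otimes D)\boxtimes D^{(\alpha-1)}$ under the addition map $C\times C_{\alpha-1}\to C_\alpha$. So $\O_{C_\alpha}$ and $A^{[\alpha]}$ are admissible, and $\gamma_\alpha$ is obtained by applying $W$ to the evaluation map $H^0(A)\otimes\O_{C_\alpha}\to A^{[\alpha]}$. The kernel $\cN_\alpha$ of the evaluation map is admissible, hence so are its image $\mathcal I_\alpha$ and its cokernel $\mathcal C_\alpha$. Therefore
\[
\ker\gamma_\alpha=W(\mathcal C_\alpha),\qquad{\rm im}\,\gamma_\alpha=W(\mathcal I_\alpha),\qquad\coker\gamma_\alpha=W(\cN_\alpha).
\]

By Theorem \ref{thm:decomposition}.(1) and Lemma \ref{lem:W}.(1), none of the sheaves \eqref{eq:pieces} has higher cohomology. The same is then true of the kernel, image and cokernel of $\gamma$. Thus $\coker H^0(\gamma)=H^0(\coker\gamma)$, and
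\[
\kappa_{d-2,2}(B)=\sum_{\alpha=0}^{h-1}\int_J\ch G_\alpha\cdot\ch W(\cN_\alpha).
\]
Insert the formula for $\ch G_\alpha$ and apply Lemma \ref{lem:W}.(2) with $y=\psi/(n\varphi)$. The result is \eqref{eq:main}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Take $\mu_0=d_0+b+3g-2$. By Lemma \ref{lem:Q}.(3), the integer $d_0+b+g-1$ is good. So are $\max\{2,b\}$ and $g+1$, which are no larger.

First let $d\leq\mu-3g-b+2$. This includes every $d\leq d_0$. Then $d+b+g-1$ is good, and $\kappa_{d-2,2}(B)=0$ by Lemma \ref{lem:vanishing}. If also $d\geq2g$, the polynomial in \eqref{eq:main} has degree at most $(n-1)d+n(h-1)$. This is less than $N-d$, since $h\leq b+g$ and $N\geq n(d+b+2g-1)$. So both sides of \eqref{eq:main} vanish.

For the remaining $d$ we have $d\geq d_0$, and by Proposition \ref{prop:formula} it suffices to verify $(*)$. In case (1), this is Proposition \ref{prop:fibre}.(3).

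In case (2), let $d\geq\mu+(n-1)g+1$ and suppose that $k$ is not good. If $k>\mu$, then $h_k=0$ and $\chi_k<0$, so Proposition \ref{prop:fibre}.(2) gives what $(*)$ requires. Otherwise $\nu=\mu-k$ lies between $0$ and $2g-2$. Clifford's theorem for semistable bundles \cite[Theorem 2.1]{BGN} then says that $h_k\leq n(\nu/2+1)$. Hence
\[
k+h_k\leq\mu+n+(n-2)(g-1)\leq d-g+1.
\]
So $\chi_k\leq h_k<d$ and $d-g-h_k\geq k-1$. Again Proposition \ref{prop:fibre}.(2) gives $(*)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:divisor}}]
If $B$ is trivial, then $Y$ is cut out by a nonzerodivisor of degree $m$ in the coordinate ring of $X$, and the resulting mapping cone is minimal. If $B$ is nontrivial, then $R_B$ vanishes in degree $0$, and projective normality gives an exact sequence
\[
0\to I(X)\to I(Y)\to R_B(-m)\to0.
\]
The module $\Tor_i(R_B(-m),\Bbbk)$ lives in degrees at least $i+3$, whereas $\Tor_{i-1}(I(X),\Bbbk)$ lives in degrees at most $i+2$. So all connecting maps vanish.
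\end{proof}

\section{Computation of $\beta(X)$ for some curves}
\noindent In this section $B$ is trivial, so $A=\omega_C$ and $h=g$.

\begin{proposition}\label{prop:P}
Let $0\leq\alpha<g$.

\noindent{\rm(1)} If $C$ is a general curve, then
\[
P_\alpha(d,s)=[v^\alpha w^{g-\alpha-1}]\ \frac{(1+w-vw)\big((1+w)(1-v+sv)-v\big)^g}{(1+w)^{\alpha+1}(1-v)^{d+1}}.
\]

\noindent{\rm(2)} If $C$ is hyperelliptic, then one can take $\mu_0=5g-1$, and
\[
P_\alpha(d,s)=(g-\alpha)\,[v^\alpha]\ (1-v)^{1-d}(1-v+sv)^g.
\]
\end{proposition}

\begin{proof}
Since $W(\O_{C_\alpha})=S^\alpha\cU$, Lemma \ref{lem:W}.(2) and \eqref{eq:lambda} give the polynomial identity
\begin{equation}\label{eq:RR}
\int_{C_\alpha}\exp(dx+s\theta)\td(C_\alpha)=[v^\alpha]\,(1-v)^{-d-1}(1-v+sv)^g.
\end{equation}

(1) We use the Buchsbaum--Rim complex, as in \cite{LLP}. Put $m=g-\alpha-1$, and let $\mathcal T=(\omega_C^{[\alpha]})^*$ be the tangent bundle of $C_\alpha$. By the Brill--Noether theorem, the evaluation map drops rank in codimension at least $m+2$. So $\cN_\alpha$ is resolved by the bundles
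\[
\Lambda^{\alpha+1+i}H^0(\omega_C)\otimes S^i\mathcal T\otimes\det\mathcal T,\qquad 0\leq i\leq m.
\]
We have $\ch\mathcal T=g-1-(m+\theta)\exp(x)$ by \cite[Lemma VIII.2.5]{ACGH}. Applying \eqref{eq:lambda} and replacing $w$ by $w\exp(-x)$, we obtain
\begin{align*}
\ch\cN_\alpha&=\exp(-mx-\theta)\,[w^m]\,(1+w)^g\sum_i(-w)^i\ch S^i\mathcal T\\
&=[w^m]\,\big(1+w\exp(-x)\big)(1+w)^m\exp\big(-\theta/(1+w)\big).
\end{align*}
Now use \eqref{eq:RR}.

(2) Let $\lambda$ be the hyperelliptic line bundle, and identify $H^0(\omega_C)$ with the binary forms of degree $g-1$. Consider the forms divisible by the equation of the image of $\xi\in C_\alpha$ in $\P^1$. They form a subbundle of $H^0(\omega_C)\otimes\O$, isomorphic to a sum of $g-\alpha$ copies of $(\lambda^{-1})^{(\alpha)}$. It lies in $\cN_\alpha$ and has the same rank, so it equals $\cN_\alpha$. Hence $d_0=2g+1$ works, and \eqref{eq:RR} gives the formula.
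\end{proof}

\begin{example}
Let $g=n=2$, and let $E$ satisfy (Q) with $e\geq18$. Then $P_0=2$ and $P_1=d-3+2s$. So for $d\geq4$,
\[
\kappa_{d-2,2}=[z^{e-2-d}]\ (1+z)^{d-3}\big(2+8z+(d+9)z^2+4dz^3+4(d-1)z^4\big).
\]
For odd $e$, the first nonzero entry is $4(d-1)$, at $d=(e-3)/2$. This fits the geometry. A general such scroll has four sections of minimal degree $d+2$, and the first nonlinear Betti number of each is $d-1$.
\end{example}

We turn to elliptic curves, where the cases with intermediate cohomology can also be handled.

\begin{proof}[{\bf Proof of Theorem \ref{thm:elliptic}}]
In both parts $2$ is good. Since $g=1$, we have $A=\O_C$ and $\cQ=\sigma^*\cU(-1)$, which has rank $d$. The Koszul complex of the surjection $\cQ\to\O$ gives a spectral sequence
\[
E_1^{-k,i}=H^i(C_d,F(-k)\otimes\sigma^*\Lambda^k\cU)\Longrightarrow0,\qquad0\leq k\leq d.
\]
By Lemma \ref{lem:koszul}, $\kappa_{d-2,2}=\dim E_2^{0,0}$. If $k$ is good, then by Proposition \ref{prop:fibre}.(1) and Lemma \ref{lem:W} only $i=0$ occurs, and
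\begin{equation}\label{eq:term}
\dim E_1^{-k,0}=\binom dk\binom{\chi_k}{d}+n\binom{d-1}{k-1}\binom{\chi_k-1}{d-1}=\frac N{\chi_k}\binom dk\binom{\chi_k}d .
\end{equation}

Let $k_1$ be the least integer that is not good. Suppose that all nonzero terms with $k>k_1$ have total degree $i-k\geq-1$. Let $\Sigma$ consist of the terms with $k<k_1$, together with the terms with $k=k_1$ and total degree at most $-2$. Differentials decrease $k$, so none of them leaves $\Sigma$. A differential entering $\Sigma$ from outside ends in total degree at least $0$, hence at $(0,0)$. The only nonzero differential from $\Sigma$ to $(0,0)$ is $d_1$. Since the spectral sequence converges to zero, we conclude that
\begin{equation}\label{eq:Sigma}
\kappa_{d-2,2}=\sum_{(-k,i)\in\Sigma}(-1)^{i-k}\dim E_1^{-k,i}.
\end{equation}

(1) Here $k_1=\lceil\mu\rceil$. For $k>\mu$ we have $h_k=0$, so $i\geq d-1\geq k-1$ by Proposition \ref{prop:fibre}.(2). Thus \eqref{eq:Sigma} applies. The good $k$ contribute the alternating sum in the statement. By inclusion--exclusion, this sum is $N/d$ times the number of compositions of $N$ into $d$ parts of size at most $n$. That is the stated number of subsets.

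A further contribution arises only if $\mu$ is an integer and $\mu\leq d$. Take $k=\mu$ in the proof of Proposition \ref{prop:fibre}. Near a point of $T$ with local parameter $t$, the complex $\cV^\bullet$ is quasi-isomorphic to the sum of the complexes
\[
[\O\xrightarrow{\,t^{r_i}\,}\O],
\]
where $i$ runs over the indices for which $L_i$ corresponds to that point. For $m\geq1$, the $m$-th alternating power of such a complex is isomorphic to the same complex, placed in degrees $m-1$ and $m$.

A linked set $I$ therefore contributes $\binom{d-1}{|I|-1}$ copies of the Koszul complex on the elements $t^{r_i}$, $i\in I$, each ending in degree $d$. So the cohomology of $\Lambda^d\cV^\bullet$ in degree $d-j$ has finite length
\[
\ell_j=\sum_{I\text{ linked}}r(I)\binom{d-1}{|I|-1}\binom{|I|-1}{j}.
\]
By Fourier--Mukai inversion, $R^{d-j-1}\sigma_*F(-\mu)$ is an iterated extension of $\ell_j$ line bundles of degree zero.

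The bundle $\cU$ is ${\rm IT}_0$, because $\eta^{(d)}$ has no higher cohomology when $\deg\eta=1$. By Lemma \ref{lem:W}, so is $\Lambda^\mu\cU$, and its degree is $\binom{d-1}{\mu-1}$. Hence $\dim E_1^{-\mu,d-j-1}=\binom{d-1}{\mu-1}\ell_j$. This term lies in $\Sigma$ exactly when $j>d-\mu$. For $|I|\geq2$ we have
\[
\sum_{j>d-\mu}(-1)^{d-j-1-\mu}\binom{|I|-1}{j}=\binom{|I|-2}{d-\mu},
\]
and for $|I|=1$ the left side is zero. So the further contribution is $\varepsilon_d$.
\smallskip

(2) If $E$ is semistable, then $a=\lceil N/2\rceil$ and $\mu>2$. The claim follows from (1), because $\Z/N$ has $\frac N{N-u}\binom{N-u}u$ subsets of size $u$ without adjacent elements. Otherwise $E=L\oplus L'$ with $\deg L=a<a'=\deg L'$, and $k_1=a$.

Suppose that $u\leq a$, that is, $d\geq a'$. Let $a\leq k\leq d$. The summand of $\cV^\bullet$ belonging to $L$ is a vector bundle or a sheaf of length one, placed in degree $1$. So its $m$-th alternating power is a sheaf in degree $m$. If $k<a'$, the summand belonging to $L'$ is a bundle of rank $a'-k$ in degree $0$. Then $\Lambda^d\cV^\bullet$ has cohomology only in degrees at least $d-a'+k\geq k$. If $k\geq a'$, both summands sit in degree $1$ and the first is locally free. Then there is cohomology only in degree $d\geq k$.

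By \eqref{eq:inversion}, all terms with $k\geq a$ have total degree at least $-1$. So \eqref{eq:Sigma} is the alternating sum of \eqref{eq:term} over $k<a$. The right side of \eqref{eq:term} vanishes for $a\leq k<\mu$, since then $\chi_k<d$. We therefore obtain the same number of subsets as in (1).

Now suppose that $u>a$. By \eqref{eq:onC} and duality, $\kappa_{d-2,2}$ is the dimension of the space of forms in $\Lambda^dV^*$ that vanish on every fibre of $M$. Under $\Lambda^dV^*\cong\Lambda^uV$, these are the elements killed by contraction with $\Lambda^2E_p^*$ for every $p\in C$. The condition can be tested separately on each summand $\Lambda^lH^0(L)\otimes\Lambda^{u-l}H^0(L')$. For $l=0$ it is empty.

For $l\geq1$, regard a solution as a section on $C^l\times C^{u-l}$, alternating in each group of variables. As a section of $L$ in the first variable, it vanishes at the other $u-1\geq a$ points. When these points are general, this forces it to be zero. So the solution space is $\Lambda^uH^0(L')$, of dimension $\binom{N-a}u$.
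\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:projection}}]
Put $L=\O_C(1)$. The point $q$ is a line in $H^0(L)^*={\rm Ext}^1(L,\O_C)$, so it defines a nonsplit extension
\[
0\to\O_C\to E\to L\to0.
\]
The image of $H^0(E)$ in $H^0(L)$ is the linear system of $C_q$. For an effective divisor $\xi$, the inclusion $L(-\xi)\subset L$ lifts to $E$ if and only if $q$ lies in the span of $\xi$. Every line subbundle of $E$ of positive degree is such a lift, and it is determined by $\xi$. Hence $a$ is the least degree of a line bundle quotient of $E$.

So $X=\P(E)$ is projectively normal, and $C_q$ is a hyperplane section of it. The coordinate ring of $X$ has depth at least two, so $\beta(C_q)=\beta(X)$. Finally, if $N=2a$, then $E$ is semistable. It has infinitely many line subbundles of degree $a$ exactly when it is a sum of two isomorphic line bundles.
\end{proof}

\begin{example}
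The projection $C_q\subset\P^7$ of an elliptic normal curve of degree $9$ from a point of rank $a\geq3$ has one of the following three tables.
\begin{center}
\begin{tabular}{|c|c||c|c|c|c|c|c|c|}\hline
 & $i$ & $0$&$1$&$2$&$3$&$4$&$5$&$6$\\\hline\hline
$a=3$ & $\beta_{i,3}$ & $1$&$6$&$15$&$30$&$27$&$9$&$1$\\
 & $\beta_{i,2}$ & $18$&$52$&$60$&$24$&$0$&$0$&$0$\\\hline
$a=4$ & $\beta_{i,3}$ & $0$&$1$&$9$&$30$&$27$&$9$&$1$\\
 & $\beta_{i,2}$ & $18$&$51$&$55$&$18$&$0$&$0$&$0$\\\hline
$a=5$ & $\beta_{i,3}$ & $0$&$0$&$9$&$30$&$27$&$9$&$1$\\
 & $\beta_{i,2}$ & $18$&$51$&$54$&$18$&$0$&$0$&$0$\\\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}
Condition (Q) in Theorem \ref{thm:main}.(1) cannot be replaced by semistability, however large the slope. Let $g=1$, and let $L_1,\dots,L_n$ be line bundles of degree $\mu\geq3$, with $n\geq 2$. By Theorem \ref{thm:elliptic}, the bundle $\bigoplus L_i$ has $\kappa_{\mu-2,2}=n$ if the $L_i$ are pairwise non-isomorphic. It has $\kappa_{\mu-2,2}=\binom{\mu+n-1}{n-1}$ if they are all isomorphic.
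\end{example}

\begin{thebibliography}{ADHPR}
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\em Geometry of algebraic curves, Vol. I}, Springer, 1985.
\bibitem[A]{A} M. F. Atiyah, {\em Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.
\bibitem[ADHPR]{ADHPR} A. Aure, W. Decker, K. Hulek, S. Popescu and K. Ranestad, {\em Syzygies of abelian and bielliptic surfaces in $\P^4$}, arXiv:alg-geom/9606013.
\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, {\em Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997), 645--669.
\bibitem[B]{B} D. C. Butler, {\em Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994), 1--34.
\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, {\em The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES 122 (2015), 301--313.
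\bibitem[E]{E} D. Eisenbud, {\em Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[GP]{GP} F. J. Gallego and B. P. Purnaprajna, {\em Higher syzygies of elliptic ruled surfaces}, arXiv:alg-geom/9512005.
\bibitem[G]{G} M. Green, {\em Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.
\bibitem[HP]{HP} C. Han and E. Park, {\em Secant rank and syzygies of projections of elliptic normal curves}, arXiv:2604.02046.
\bibitem[L]{L} G. Laumon, {\em Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988), 647--671.
\bibitem[LLP]{LLP} J. Lee, L. Li and J. Park, {\em Graded Betti numbers of general curves of large degree}, arXiv:2609.11161.
\bibitem[LP]{LP} W. Lee and E. Park, {\em On curves lying on a rational normal surface scroll}, arXiv:1808.03038.
\bibitem[M]{M} S. Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.
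\bibitem[PP]{PP} G. Pareschi and M. Popa, {\em Regularity on abelian varieties III: relationship with generic vanishing and applications}, Clay Math. Proc. 14 (2011), 141--167.
\bibitem[P1]{P1} E. Park, {\em On higher syzygies of ruled surfaces}, arXiv:math/0401100.
\bibitem[P2]{P2} E. Park, {\em On higher syzygies of ruled varieties over a curve}, arXiv:math/0401027.
\bibitem[V]{V} C. Voisin, {\em Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. 4 (2002), 363--404.
\end{thebibliography}
\end{document}
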